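\documentclass[a4paper,12pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\addtokomafont{disposition}{\rmfamily}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the divisibility property\\
in the Johnson and $q$-Johnson schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

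\begin{abstract}
In 2024, Kiermaier, Mannaert and Wassermann showed that the size of an
integer-valued function of degree $t$ in a Johnson or $q$-Johnson scheme is
divisible by the greatest common divisor of $t+1$ Gaussian binomial
coefficients. Their argument rests on the existence theorems for signed designs
of Graver and Jurkat, of Wilson, and of Ray-Chaudhuri and Singhi.

We give a self-contained proof which treats sets and subspaces together and
covers all parameters. It consists of a sum over the unitriangular group and
one triangular matrix, obtained from the reflection principle. The existence of
signed designs then follows as a corollary.
\end{abstract}

\section{Introduction}
The line classes of $\PG(3,q)$ introduced by Cameron and Liebler~\cite{CL}
always have a size divisible by $q^2+q+1$. These classes are Boolean functions
of degree~$1$ in a $q$-Johnson scheme. In~\cite[Th.~4.7]{KMW}, Kiermaier,
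Mannaert and Wassermann found the general form of this divisibility. If $f$ is
an integer-valued function of degree $t$ on the $k$-subspaces of $\F_q^n$, or on
the $k$-subsets of an $n$-set (the case $q=1$), then
\begin{equation}\label{eq:main}
  \gcd\left(\gauss{n}{k},\gauss{n-1}{k-1},\ldots,\gauss{n-t}{k-t}\right)
  \quad\text{divides}\quad \sum_K f(K).
\end{equation}
For the role of this theorem in the study of Boolean functions of low degree,
see \cite{Ihringer} and \cite[Th.~1.5]{FI}. The purpose of this article is to
prove it from the definitions. The other results of~\cite{KMW}, such as those on
dualization and on the change of the ambient space, are neither used nor
reproved.

\subsection{Earlier approaches}

\paragraph{Designs.}
Every $t$-design imposes a divisibility condition on the Boolean functions of
degree $t$. In~\cite{DDIM}, this was applied to the known subspace designs. The
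proof of~\eqref{eq:main} in~\cite{KMW}, which is the only proof of the full
statement that we are aware of, uses a signed design with the smallest
admissible $\lambda$. Its existence is quoted from Graver and Jurkat~\cite{GJ}
and Wilson~\cite{Wilson} for $q=1$, and from Ray-Chaudhuri and
Singhi~\cite{RCS} for $q\geq 2$. The deduction is brief, but the quoted theorem
carries the whole difficulty: it is equivalent to~\eqref{eq:main}, see
Remark~\ref{rem:equivalent}.

\paragraph{Inclusion matrices.}
For $q=1$, the statement can also be extracted from the bases that
Bier~\cite{Bier} built on lattice path arguments of Frankl~\cite{Frankl}. This
is the earlier work closest to ours in method. For $q\geq 2$, Frumkin and
Yakir~\cite{FY} determined the ranks of the inclusion matrices in characteristic
coprime to $q$ by the representation theory of $\GL(n,q)$. Plaza and
Xiang~\cite{PX} give an account of both, and point out the lack of a $q$-analog
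of Bier's bases.

\subsection{The present approach}
The divisibility is obvious for integer polynomials of degree at most $t$ in the
point pencils, so we try to express $f$ by such polynomials. Powers of $q$ do
not matter in~\eqref{eq:main}. We may therefore sum $f$ over the unitriangular
group, which moves it into a space whose dimension is at most the
\emph{ordinary} binomial coefficient $\binom{n}{t}$. In that space we write down
$\binom{n}{t}$ integer polynomials with a triangular evaluation matrix, whose
diagonal entries are powers of $q$ up to sign. No designs, no induction and no
theorem on the rank of inclusion matrices are involved.

The individual tools are classical. The sorting of subspaces by their echelon
forms is used for inclusion matrices in~\cite{PX}, and triangular matrix groups
are used for designs in~\cite{Braun}. The map in Lemma~\ref{lem:reflection} is
the reflection principle for lattice paths; compare Sagan's injection between
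levels of the subset lattice~\cite{Sagan} and Knuth's balancing of binary
words~\cite{Knuth}. Triangular evaluation matrices are standard in the
polynomial method~\cite{ABS}. For lexicographic arguments about polynomials on
finite sets, see \cite{FRR} and, in the Johnson scheme, \cite{ARS} and
\cite[Prop.~4.4]{KK}. Our contribution is to combine these tools into a direct
proof of~\eqref{eq:main}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation and deals with integer polynomials.
Section~\ref{sec:pivots} contains the dimension bound. In
Section~\ref{sec:divisibility}, we construct the triangular matrix and
obtain~\eqref{eq:main} as Theorem~\ref{thm:main}. The proof is complete at that
point. Section~\ref{sec:designs} derives the existence of signed designs, and
Section~\ref{sec:example} displays the construction for the lines of $\PG(3,q)$.

\section{Preliminaries}\label{sec:prelim}

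\subsection{Subsets and subspaces}
Throughout, $n$, $k$ and $t$ are integers with $0\leq t\leq\min(k,n-k)$. We put
$N_j=\{1,\ldots,j\}$, with $N_0=\emptyset$ and $N=N_n$. The symmetric difference
of sets is written $\sd$.

Either $q$ is a prime power and $V=\F_q^n$, or $q=1$ and $V=N$. As
in~\cite{KMW}, a \emph{subspace} means a subset when $q=1$, and the \emph{rank}
$\rk$ is the dimension or the cardinality, respectively. \emph{Points} are
subspaces of rank~$1$. A subspace of rank $d$ contains $1+q+\dots+q^{d-1}$
points.

We write $\gauss{V}{k}$ for the set of subspaces of rank $k$ and $\gauss{n}{k}$
for their number. For $q\geq 2$, this number equals
$\prod_{i=1}^{k}(q^{n-k+i}-1)/(q^i-1)$, so it is coprime to $q$. Hence in all
cases the integer
\[
  g=\gcd\left(\gauss{n}{k},\gauss{n-1}{k-1},\ldots,\gauss{n-t}{k-t}\right)
\]
is coprime to $q$.

\subsection{Pencils and degree}
The \emph{size} of a function $f:\gauss{V}{k}\to\R$ is $\#f=\sum_K f(K)$. The
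\emph{pencil} of a subspace $I$ is the function $\x_I$ on $\gauss{V}{k}$ with
$\x_I(K)=1$ if $I\leq K$ and $\x_I(K)=0$ otherwise. Let $\bar V_t$ be the real
span of the pencils $\x_X$ with $X\in\gauss{V}{t}$. The \emph{degree} of a
non-zero function $f$ is the least $t\in\{0,\ldots,\min(k,n-k)\}$ with
$f\in\bar V_t$.

\begin{lemma}\label{lem:polynomials}
Let $h$ be a polynomial of total degree at most $t$ in the point pencils $\x_P$,
with integer coefficients. Then $h\in\bar V_t$ and $g\mid\#h$.
\end{lemma}

\begin{proof}
It suffices to treat a product of at most $t$ point pencils. This product is
$\x_I$, where $I$ is the join of the points and has rank $i\leq t$. Its size
$\gauss{n-i}{k-i}$ is a multiple of $g$. Counting the subspaces of rank $t$
between $I$ and a given $K$ shows that
\[
  \sum_{X\in\gauss{V}{t},\; I\leq X}\x_X=\gauss{k-i}{t-i}\,\x_I .
\]
The coefficient is non-zero since $i\leq t\leq k$. So $\x_I\in\bar V_t$.
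\end{proof}

\section{Pivot sets}\label{sec:pivots}
For $A\subseteq N$, let $E_A$ be the span of the unit vectors $e_j$ with
$j\in A$. For $q=1$, let $E_A=A$. The subspaces $F_j=E_{N_j}$ form a maximal
chain $F_0<F_1<\dots<F_n=V$. The \emph{pivot set} of a subspace $K$ is
\[
  \pi(K)=\{j\in N\mid K\cap F_j\neq K\cap F_{j-1}\}.
\]
The rank of $K\cap F_j$ grows by at most one in each step, so
$\rk(K\cap F_j)=\#(\pi(K)\cap N_j)$. Note that $\pi(E_A)=A$.

For $j\in N$, let $\y_j$ be the sum of the pencils of all points that lie in
$F_j$ but not in $F_{j-1}$. Then $\y_j(K)$ is the number of points of
$K\cap F_j$ minus the number of points of $K\cap F_{j-1}$, that is,
\begin{equation}\label{eq:y}
  \y_j(K)=
  \begin{cases}
    q^{\#(\pi(K)\cap N_{j-1})} & \text{if } j\in\pi(K),\\
    0 & \text{if } j\notin\pi(K).
  \end{cases}
\end{equation}

Let $G$ be the group of upper unitriangular $n\times n$ matrices over $\F_q$, or
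the trivial group if $q=1$. It has order $q^{\binom{n}{2}}$ and maps each $F_j$
to itself, so it preserves pivot sets. For $f:\gauss{V}{k}\to\R$ we define
$\sigma f$ by
\[
  (\sigma f)(K)=\sum_{u\in G}f(uK).
\]

\begin{lemma}\label{lem:dimension}
The space $\sigma(\bar V_t)$ has dimension at most $\binom{n}{t}$. It contains
every integer polynomial of total degree at most $t$ in $\y_1,\ldots,\y_n$.
\end{lemma}

\begin{proof}
Every $X\in\gauss{V}{t}$ lies in the $G$-orbit of $E_{\pi(X)}$. For $q=1$ the
two are equal. For $q\geq2$, choose $v_j\in X\cap(e_j+F_{j-1})$ for
$j\in\pi(X)$, and put $v_j=e_j$ for all other $j$. The map $e_j\mapsto v_j$
belongs to $G$ and takes $E_{\pi(X)}$ onto $X$. Thus $G$ has at most
$\binom{n}{t}$ orbits on $\gauss{V}{t}$. Since
$\sigma\x_X=\sum_{u\in G}\x_{u^{-1}X}$ depends only on the orbit of $X$, the
dimension bound follows.

A polynomial $h$ as in the statement lies in $\bar V_t$ by
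Lemma~\ref{lem:polynomials}, and it is $G$-invariant by~\eqref{eq:y}. Hence
$h=\sigma(h/\#G)\in\sigma(\bar V_t)$.
\end{proof}

\section{Reflection and divisibility}\label{sec:divisibility}
We first send the $t$-subsets of $N$ to $k$-subsets in such a way that the first
position at which two sets differ is preserved.

\begin{lemma}\label{lem:reflection}
There is a map $\binom{N}{t}\to\binom{N}{k}$, $T\mapsto T^*$, such that
\[
  \min(S^*\sd T^*)=\min(S\sd T)\qquad\text{for all } S\neq T.
\]
\end{lemma}

\begin{proof}
Flipping all positions after $m$ turns $T$ into the set $T\sd(N\setminus N_m)$,
which has size
\begin{equation}\label{eq:size}
  n-m-t+2\cdot\#(T\cap N_m).
\end{equation}
As $m$ runs from $0$ to $n$, this size moves in steps of $\pm1$ from $n-t\geq k$
to $t\leq k$. Let $m(T)$ be the first $m$ for which it equals $k$, and put
$T^*=T\sd(N\setminus N_{m(T)})$.

Now let $j=\min(S\sd T)$. For every $m<j$, the number~\eqref{eq:size} is the
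same for $S$ as for $T$. So either $m(S)=m(T)<j$, or both $m(S)$ and $m(T)$ are
at least $j$. In both cases, the same positions within $N_j$ are flipped in $S$
and in $T$. Therefore $(S^*\sd T^*)\cap N_j=(S\sd T)\cap N_j=\{j\}$.
\end{proof}

For $T\in\binom{N}{t}$, we define the subspace $K_T=E_{T^*}\in\gauss{V}{k}$ and
the function
\[
  h_T=\prod_{j\in T}(\y_j-c_{T,j}),
  \qquad\text{where}\qquad
  c_{T,j}=
  \begin{cases}
    0 & \text{if } j\in T^*,\\
    q^{\#(T^*\cap N_{j-1})} & \text{if } j\notin T^*.
  \end{cases}
\]
By~\eqref{eq:y}, the constant $c_{T,j}$ is the value of $\y_j$ on any subspace
whose pivot set first differs from $T^*$ at position $j$.

\begin{lemma}\label{lem:triangular}
The integer matrix $M=(h_T(K_S))_{S,T\in\binom{N}{t}}$ has determinant $\pm q^e$
for some integer $e\geq0$.
\end{lemma}

\begin{proof}
Order $\binom{N}{t}$ lexicographically by characteristic vectors, so that
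$S\prec T$ if and only if $j=\min(S\sd T)$ lies in $T$. In this case,
Lemma~\ref{lem:reflection} says that $\pi(K_S)=S^*$ first differs from $T^*$ at
position $j$. So the factor $\y_j-c_{T,j}$ of $h_T$ vanishes at $K_S$. Hence $M$
is triangular. On the diagonal, each factor $\y_j(K_T)-c_{T,j}$ equals
$\pm q^{\#(T^*\cap N_{j-1})}$ by~\eqref{eq:y}.
\end{proof}

\begin{theorem}[{\cite[Th.~4.7]{KMW}}]\label{thm:main}
Let $f\in\bar V_t$ be integer-valued. In particular, $f$ may be any function
$\gauss{V}{k}\to\Z$ of degree $t$. Then $\#f$ is divisible by
\[
  g=\gcd\left(\gauss{n}{k},\gauss{n-1}{k-1},\ldots,\gauss{n-t}{k-t}\right).
\]
\end{theorem}

\begin{proof}
The $\binom{n}{t}$ functions $h_T$ are linearly independent by
Lemma~\ref{lem:triangular}. By Lemma~\ref{lem:dimension}, they form a basis of
$\sigma(\bar V_t)$. So $\sigma f=\sum_T a_Th_T$ with real coefficients $a_T$.
Evaluation at the subspaces $K_S$ shows that the vector $M\cdot(a_T)_T$ is
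integral. By Cramer's rule, $q^ea_T\in\Z$ for all $T$. Taking sizes, we get
\[
  q^{e+\binom{n}{2}}\cdot\#f=q^e\cdot\#(\sigma f)=\sum_T(q^ea_T)\cdot\#h_T .
\]
Each $\#h_T$ is a multiple of $g$ by Lemma~\ref{lem:polynomials}, and $g$ is
coprime to $q$. Hence $g\mid\#f$.
\end{proof}

\begin{remark}
For $q=1$, Section~\ref{sec:pivots} can be skipped, as $\sigma$ is the identity
and $\y_j=\x_{\{j\}}$. Up to sign, $h_T$ is then the characteristic function of
the $k$-sets $K$ with $K\cap T=T^*\cap T$. The proof shows that these functions
form a $\Z$-basis of the integer-valued functions in $\bar V_t$.
\end{remark}

\section{Signed designs}\label{sec:designs}
A \emph{signed $t$-$(n,k,\lambda)_q$ design} is a function
$\delta:\gauss{V}{k}\to\Z$ with $\sum_{K\geq X}\delta(K)=\lambda$ for all
$X\in\gauss{V}{t}$. Put $\lambda_{\max}=\gauss{n-t}{k-t}$. The integer $\lambda$
is \emph{admissible} if $\lambda\gauss{n-i}{k-i}/\lambda_{\max}\in\Z$ for all
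$i\in\{0,\ldots,t\}$, or equivalently, if $\lambda g/\lambda_{\max}\in\Z$.

To recover the existence theorem used in~\cite{KMW}, we apply the usual
solvability criterion for linear systems over the integers.

\begin{fact}[{\cite[Cor.~4.1a]{Schrijver}}]\label{fact:solvable}
A rational system $W\delta=b$ has an integral solution $\delta$ if and only if
$w^\top b\in\Z$ for every rational vector $w$ such that $w^\top W$ is integral.
\end{fact}

\begin{corollary}[\cite{GJ,RCS,Wilson}]\label{cor:designs}
For $0\leq t\leq\min(k,n-k)$ and every admissible $\lambda$, a signed
$t$-$(n,k,\lambda)_q$ design exists.
\end{corollary}

\begin{proof}
Let $W$ be the matrix with the rows $\x_X$, $X\in\gauss{V}{t}$. We have to solve
$W\delta=\lambda\boldsymbol{1}$ over $\Z$. Let $w$ be a rational vector for
which $f=\sum_Xw_X\x_X$ is integer-valued. Then
$\#f=\lambda_{\max}\sum_Xw_X$, and Theorem~\ref{thm:main} gives
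\[
  w^\top(\lambda\boldsymbol{1})
  =\frac{\lambda g}{\lambda_{\max}}\cdot\frac{\#f}{g}\in\Z .
\]
So Fact~\ref{fact:solvable} applies.
\end{proof}

\begin{remark}\label{rem:equivalent}
The argument in~\cite{KMW} is the converse implication: a signed design $\delta$
with $\lambda=\lambda_{\max}/g$ satisfies $\#f=g\sum_Kf(K)\delta(K)$ for all
$f\in\bar V_t$. So Theorem~\ref{thm:main} and Corollary~\ref{cor:designs} are
dual forms of one statement.
\end{remark}

\section{An example}\label{sec:example}
Let $n=4$, $k=2$ and $t=1$. For $q\geq2$, this is the setting of the
Cameron-Liebler line classes. The following table lists the reflected sets and
the values of $\y=(\y_1,\ldots,\y_4)$. Its right part is the matrix $M$.
\[
\begin{array}{ccc|cccc}
  & & & h_{\{4\}} & h_{\{3\}} & h_{\{2\}} & h_{\{1\}}\\
  S & S^* & \y(K_S) & \y_4-q^2 & \y_3-q & \y_2-1 & \y_1\\ \hline
  \{4\} & \{2,3\} & (0,1,q,0) & -q^2  & 0   & 0  & 0\\
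  \{3\} & \{2,4\} & (0,1,0,q) & q-q^2 & -q  & 0  & 0\\
  \{2\} & \{3,4\} & (0,0,1,q) & q-q^2 & 1-q & -1 & 0\\
  \{1\} & \{1,4\} & (1,0,0,q) & q-q^2 & -q  & -1 & 1
\end{array}
\]
Here $\det M=-q^3$. Each $h_T$ is an integer combination of point pencils, which
have size $q^2+q+1$, and of the all-one function, which has size
$(q^2+1)(q^2+q+1)$. For a Cameron-Liebler line class $\mathcal{L}$, the proof of
Theorem~\ref{thm:main} shows that $q^2+q+1$ divides $q^9\cdot\#\mathcal{L}$ and
hence $\#\mathcal{L}$. This gives the classical integrality of the parameter of
$\mathcal{L}$ without the use of a spread.

\begin{thebibliography}{99}
\small

\bibitem{ABS}
N.~Alon, L.~Babai and H.~Suzuki.
Multilinear polynomials and Frankl--Ray-Chaudhuri--Wilson type intersection
theorems. \emph{J. Combin. Theory Ser. A} 58 (1991), 165--180.

\bibitem{ARS}
R.~P.~Anstee, L.~R\'onyai and A.~Sali.
Shattering news. \emph{Graphs Combin.} 18 (2002), 59--73.

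\bibitem{Bier}
T.~Bier.
Remarks on recent formulas of Wilson and Frankl.
\emph{European J. Combin.} 14 (1993), 1--8.

\bibitem{Braun}
M.~Braun.
$q$-Analogs of $t$-wise balanced designs from Borel subgroups.
arXiv:1308.1829.

\bibitem{CL}
P.~J.~Cameron and R.~A.~Liebler.
Tactical decompositions and orbits of projective groups.
\emph{Linear Algebra Appl.} 46 (1982), 91--102.

\bibitem{DDIM}
J.~De~Beule, J.~D'haeseleer, F.~Ihringer and J.~Mannaert.
Degree 2 Boolean functions on Grassmann graphs.
\emph{Electron. J. Combin.} 30 (2023), P1.31.

\bibitem{FRR}
B.~Felszeghy, B.~R\'ath and L.~R\'onyai.
The lex game and some applications.
\emph{J. Symbolic Comput.} 41 (2006), 663--681.

\bibitem{FI}
Y.~Filmus and F.~Ihringer.
The structure of low degree Boolean functions on Grassmann graphs.
arXiv:2612.11396.

\bibitem{Frankl}
P.~Frankl.
Intersection theorems and mod $p$ rank of inclusion matrices.
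\emph{J. Combin. Theory Ser. A} 54 (1990), 85--94.

\bibitem{FY}
A.~Frumkin and A.~Yakir.
Rank of inclusion matrices and modular representation theory.
\emph{Israel J. Math.} 71 (1990), 309--320.

\bibitem{GJ}
J.~E.~Graver and W.~B.~Jurkat.
The module structure of integral designs.
\emph{J. Combin. Theory Ser. A} 15 (1973), 75--90.

\bibitem{Ihringer}
F.~Ihringer.
A survey of Cameron-Liebler sets and low degree Boolean functions in Grassmann
graphs. arXiv:2411.16288.

\bibitem{KK}
N.~Keller and O.~Klein.
A structure theorem for almost low-degree functions on the slice.
arXiv:1901.08839.

\bibitem{KMW}
M.~Kiermaier, J.~Mannaert and A.~Wassermann.
The degree of functions in the Johnson and $q$-Johnson schemes.
arXiv:2405.07572.

\bibitem{Knuth}
D.~E.~Knuth.
Efficient balanced codes.
\emph{IEEE Trans. Inform. Theory} 32 (1986), 51--53.

\bibitem{PX}
R.~Plaza and Q.~Xiang.
Resilience of ranks of higher inclusion matrices. arXiv:1612.08124.

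\bibitem{RCS}
D.~K.~Ray-Chaudhuri and N.~M.~Singhi.
$q$-Analogues of $t$-designs and their existence.
\emph{Linear Algebra Appl.} 114/115 (1989), 57--68.

\bibitem{Sagan}
B.~E.~Sagan.
Unimodality and the reflection principle. arXiv:math/9712215.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Wilson}
R.~M.~Wilson.
The necessary conditions for $t$-designs are sufficient for something.
\emph{Utilitas Math.} 4 (1973), 207--215.

\end{thebibliography}
\end{document}
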